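\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newcommand{\ZZ}{\mathbb Z}\newcommand{\QQ}{\mathbb Q}\newcommand{\CC}{\mathbb C}
\newcommand{\HH}{\mathbb H}\newcommand{\Af}{\mathbb A_f}
\newcommand{\cO}{\mathcal O}\newcommand{\cS}{\mathcal S}
\newcommand{\gn}{\mathfrak n}\newcommand{\gp}{\mathfrak p}\newcommand{\gP}{\mathfrak P}
\newcommand{\gd}{\mathfrak d}\newcommand{\ga}{\mathfrak a}
\newcommand{\bfe}{\mathbf e}
\newcommand{\SL}{\operatorname{SL}}\newcommand{\GL}{\operatorname{GL}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\begin{document}
\title{\textsc{Jacobi Forms of Critical Weight and Umbral Moonshine}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the dimension of the space of holomorphic Jacobi forms of critical weight for every totally real field, even lattice index, level and congruence multiplier system. For scalar index the critical weight is one, and the formula contains the vanishing theorem with which Cheng, Duncan and Harvey characterized the McKay--Thompson series of umbral moonshine. We classify the fields and levels for which the weight one forms vanish in every index. We also find a basis for the Siegel modular forms of degree two and weight one on $\Gamma_0(N)$. These first appear at $N=972$, which answers a question of Li and Wang in the negative.
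\end{abstract}

\section{Introduction}

Umbral moonshine \cite{MUM} produces a mock Jacobi form $\phi^X_g$ of weight one for each Niemeier root system $X$ and each element $g$ of a finite group $G^X$. The index of $\phi^X_g$ is the Coxeter number $m^X$. In analogy with the principal moduli of monstrous moonshine, one would like $\phi^X_g$ to be determined by its multiplier system and its poles. The obstruction lies in the spaces $J_{1,m}(N)$ of holomorphic Jacobi forms of weight $1$ and index $m$ for $\Gamma_0(N)$.

Skoruppa \cite{Sko85} showed that $J_{1,m}(1)=\{0\}$. Ibukiyama and Skoruppa \cite{IS} extended this to square-free levels prime to $m$. The main theorem of Cheng, Duncan and Harvey \cite{CDH} gives vanishing for the indexes and levels of umbral moonshine, apart from two classes with $X=A_8^3$. Its proof uses character tables obtained by computer. The strongest subsequent results that we know of are due to Li and Wang. They compute $\dim J_{1,m}(N)$ when $m$ is square-free or prime to $N$, and they prove the following.

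\begin{thm}[\cite{LW}]\label{thm:LW}
We have $J_{1,m}(N)=\{0\}$ for all $m$ if and only if $N$ is divisible neither by $32$ nor by the square of a prime $p\equiv3\bmod4$. We have $J_{1,m}(N)=\{0\}$ for all $m$ prime to $N$ if and only if $N$ is divisible neither by $64$ nor by the cube of such a prime.
\end{thm}

All of these results concern the first case of a larger problem. If the index is a lattice of rank $r$, then the weight $\frac12(r+1)$ is called \emph{critical} \cite{Sko08}. It is the weight in which the theta coefficients have weight $\frac12$, and the Riemann--Roch theorem does not compute the dimension there. Skoruppa \cite{Sko08} reduced the problem over $\QQ$ to finding invariants of Weil representations. The invariants of the full modular group have been studied by Ehlen--Skoruppa \cite{ES} and determined by M\"uller--Scheithauer \cite{MS}, the latter by computing the projection onto them. Over totally real fields, Boylan \cite{Boy} determined the forms of rank one index in the lower weight $\frac12$.

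Our main result, Theorem \ref{thm:main}, gives the dimension in critical weight for every totally real field, every even lattice, every level and every congruence multiplier system. The formula is built from weighted counts of pairs of vectors on two quadrics over finite rings. It requires no character tables, and it has the same shape at all primes, including those above $2$. At a prime dividing the level the weights are non-negative, so a single pair of vectors decides whether the local factor vanishes.

Here is one consequence in weight one. Let $F$ be a totally real field with ring of integers $\cO$. For a totally positive $m\in\cO$ and an ideal $\gn$, let $J_{1,m}(\gn)$ be the space of Jacobi forms of parallel weight $1$, index $m$ and trivial multiplier for the group $\Gamma_0(\gn)$ of \eqref{eqn:group}. For a CM extension $K/F$ (that is, a totally imaginary quadratic extension), let $\gd_K$ be the relative discriminant and $\mathfrak r_K$ the product of its prime divisors.

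\begin{thm}\label{thm:wt1}
\begin{enumerate}
\item[(i)] The dimension of $J_{1,m}(\cO)$ is the sum, over the CM extensions with $\gd_K=\cO$, of the number of integral ideals of $K$ of relative norm $m\cO$, counted up to conjugation.
\item[(ii)] We have $J_{1,m}(\gn)=\{0\}$ for all $m$ if and only if there is no CM extension $K$ such that $\gd_K^3\mathfrak r_K^{-1}$ divides $\gn$.
\item[(iii)] We have $J_{1,m}(\gn)=\{0\}$ for all $m$ prime to $\gn$ if and only if there is no CM extension $K$ such that $\gd_K^3$ divides $\gn$.
\end{enumerate}
\end{thm}

For $F=\QQ$ we recover Skoruppa's theorem and Theorem \ref{thm:LW}. If $[F:\QQ]$ is odd then every CM extension ramifies at a finite prime, by the product formula for Hilbert symbols, so Skoruppa's theorem holds over $F$. It fails over $\QQ(\sqrt3)$, on account of $K=\QQ(\sqrt3,i)$.

In \S\ref{sec:umbral} we state the consequence for umbral moonshine. In \S\ref{sec:siegel} we describe all Siegel modular forms of degree two and weight one on $\Gamma_0(N)$. The main result is formulated in \S\ref{sec:crit}. We reduce it to a local problem in \S\ref{sec:weil}, following Skoruppa's method, solve that problem in \S\ref{sec:exp}, and specialize to rank one in \S\ref{sec:ppp}. The proofs are completed in \S\ref{sec:proof} and \S\ref{sec:apps}.

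\section{Umbral Moonshine}

\subsection{Umbral Mock Modular Forms}\label{sec:umbral}

Write $e(x):=e^{2\pi ix}$, and set
\[
\theta_{m,\rho}(\tau,z):=\sum_{n\equiv\rho\bmod 2m}e\left(\tfrac{n^2}{4m}\tau+nz\right),\qquad \theta^-_{m,\rho}:=\theta_{m,-\rho}-\theta_{m,\rho}.
\]
The two functions $\theta_{3,3}(\tau,0)\theta^-_{9,3}(\tau,z)\mp\theta_{3,0}(\tau,0)\theta^-_{9,6}(\tau,z)$ are denoted $\xi^{(9)}_{3A}$ and $\xi^{(9)}_{6A}$ in \cite{CDH}, where they are found to lie in $J_{1,9}(9)$ and $J_{1,9}(36)$ respectively. Let $N_g$ be the level of $\phi^X_g$ listed in Appendix A of \cite{CDH}.

\begin{cor}\label{cor:umbral}
We have $J_{1,m^X}(N_g)=\{0\}$ unless $X=A_8^3$ and $3$ divides the order of $g$. In the two remaining cases, $J_{1,9}(9)$ has basis $\xi^{(9)}_{3A}$, and $J_{1,9}(36)$ has basis $\xi^{(9)}_{3A},\xi^{(9)}_{6A}$.
\end{cor}

The first statement gives Theorem 3.1 of \cite{CDH}, now without machine computation. The second shows that the theta series used there to correct the Rademacher sums at $X=A_8^3$ account for all of the ambiguity.

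Some hypothesis on the multiplier is needed in such a statement. For example, the function $\eta(\tau)^{1/11}\eta(23\tau)^{10/11}\theta^-_{2,1}(\tau,z)$ is a non-zero holomorphic Jacobi form of weight $1$ and index $2$ for a character of $\Gamma_0(23)$, and it is invariant under $\tau\mapsto\tau+1$. We do not treat non-congruence multipliers over $\QQ$.

\subsection{Siegel Modular Forms}\label{sec:siegel}

Let $M_1(\Gamma_0^{(2)}(N))$ be the space of Siegel modular forms of degree $2$, weight $1$, level $N$ and trivial character. It was asserted in \cite{IS} that this space never contains a non-zero cusp form, but the corrected argument covers only square-free $N$. Li and Wang \cite{LW} show that the space vanishes for the levels in the second part of Theorem \ref{thm:LW}. They ask if it always vanishes, and suggest that it does.

Let $\Lambda$ be an oriented positive definite even lattice of rank $2$, with quadratic form $Q$ and bilinear form $B(x,y):=Q(x+y)-Q(x)-Q(y)$. Then $Q$ is $g$ times a primitive form of discriminant $f^2D$, where $D$ is fundamental. Call $g$ the \emph{content} of $\Lambda$, and call $\Lambda$ \emph{ambiguous} if it has an automorphism of determinant $-1$. Set $N_\Lambda:=gf^2|D|^3$ and
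\begin{equation}
\Theta_\Lambda\begin{pmatrix}\tau&z\\z&\tau'\end{pmatrix}:=\sum_{x,y\in\Lambda}\left(\frac{D}{\det_\Lambda(x,y)}\right)e\big(Q(x)\tau+B(x,y)z+Q(y)\tau'\big).
\end{equation}
Reversing the orientation changes only the sign of $\Theta_\Lambda$.

\begin{thm}\label{thm:siegel}
Let $\Lambda$ run over the isometry classes of non-ambiguous lattices with $N_\Lambda\mid N$. Then the $\Theta_\Lambda$ form a basis of $M_1(\Gamma_0^{(2)}(N))$. If some prime $p\equiv3\bmod4$ divides $D$ but not $f$, then $\Theta_\Lambda$ is a cusp form.
\end{thm}

The discriminants $f^2D$ with $f^2|D|^3<972$ are $-3$, $-12$, $-27$, $-48$, $-75$, $-4$, $-16$, $-36$, $-7$ and $-8$. Each has class number at most $2$, so all their classes are ambiguous. Hence $M_1(\Gamma_0^{(2)}(N))$ vanishes for $N<972$. For $N=972$ it is one-dimensional, spanned by the series attached to $4x^2+2xy+7y^2$. The form $4x^2+2xy+19y^2$ gives a non-zero cusp form of level $2700$. So the answer to the question in \cite{LW} is negative, and the original assertion of \cite{IS} is false.

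Theta series twisted by a character of the determinant are classical \cite{AK}, and the argument for cuspidality is that of Howe and Piatetski-Shapiro \cite{HPS}. Weissauer \cite{Weis} related weight one forms on general congruence subgroups to binary theta series. We will not need his result.

\section{Jacobi Forms of Critical Weight}\label{sec:crit}

Let $F$ be totally real, with ring of integers $\cO$ and different $\gd$. For $t\in F\otimes_\QQ\CC$ set $\bfe(t):=e(\operatorname{tr}t)$. For a non-zero ideal $\gn\subset\cO$ define
\begin{equation}\label{eqn:group}
\Gamma_0(\gn):=\left\{\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\SL_2(F)\mid a,d\in\cO,\ b\in\gd^{-1},\ c\in\gn\gd\right\}.
\end{equation}
Let $L$ be an $\cO$-lattice of rank $r\geq1$ with a totally positive definite quadratic form $Q:L\to\cO$ and associated bilinear form $B$. Write $L^\sharp:=\{x\in FL\mid B(x,L)\subset\cO\}$ for its dual. For $\rho\in L^\sharp/L$ put
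\[
\theta_{L,\rho}(\tau,z):=\sum_{x\in\rho+L}\bfe(Q(x)\tau+B(x,z)),\qquad \tau\in\HH^{[F:\QQ]},\quad z\in L\otimes_\ZZ\CC .
\]

Set $k:=\frac12(r+1)$ and $\theta(\tau):=\sum_{s\in\cO}\bfe(s^2\tau)$. Let $\chi$ be a multiplier system of parallel weight $k$ for $\Gamma_0(\gn)$. We assume that $\chi$ is \emph{congruence}, meaning that it agrees with the multiplier of $\theta^{2k}$ on some principal congruence subgroup. For $F\neq\QQ$ this is automatic \cite{Ser}. Define $J_{k,L}(\gn,\chi)$ to be the space of functions $\xi=\sum_\rho h_\rho(\tau)\theta_{L,\rho}(\tau,z)$ such that the $h_\rho$ are holomorphic, including at the cusps, and
\[
\xi\left(\gamma\tau,\frac z{c\tau+d}\right)=\chi(\gamma)\prod_j(c_j\tau_j+d_j)^k\,\bfe\left(\frac{cQ(z)}{c\tau+d}\right)\xi(\tau,z)
\]
for $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\Gamma_0(\gn)$. We omit $\chi$ when it is trivial. Taking $L=\cO$ and $Q(x)=mx^2$ gives $J_{1,m}(\gn)$.

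For totally positive $l\in F$ define a quadratic space $V_l$ and a reflection $\sigma$ by
\[
V_l:=FL\oplus F,\qquad Q(x,s):=Q(x)+ls^2,\qquad\sigma(x,s):=(x,-s).
\]
Most of the objects below depend on $l$, but we suppress this. Let $v$ be a finite place, with maximal ideal $\gp\subset\cO_v$ and residue field of order $q$, and put $\nu:=v(\gn)$. Let $e_v$ be a character of $F_v$ that is trivial on $\cO_v$ but not on $\gp^{-1}$. On the group
\[
X_v:=(L_v^\sharp/L_v)\oplus F_v
\]
both $Q$ and $B$ are defined modulo $\cO_v$. We give $X_v$ the Haar measure that is self-dual for $e_v\circ B$.

The multiplier enters through classes $\alpha_v\in F_v/\cO_v$ and $\beta_v\in F_v/\gp^{-\nu}$ and a character $\psi_v$ of $\cO_v^\times$. These are defined in general by \eqref{eqn:weil}. In the two standard cases they are as follows, where $\chi_0=\prod_v\chi_{0,v}$ is a character of $(\cO/\gn)^\times$.
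\begin{itemize}
\item Suppose $r$ is odd and $\chi(\gamma)=\chi_0(d)$. Then $\alpha_v=\beta_v=0$ and $\psi_v(u)=\chi_{0,v}(u)(\Delta,u)_v$. Here $\Delta=(-1)^k\det B$ is the discriminant of $V_l$, and $(\cdot\,,\cdot)_v$ is the Hilbert symbol.
\item Suppose $r$ is even, $4\mid\gn$, and $\chi$ is $\chi_0(d)$ times the multiplier of $\theta$. Then the same formulas hold, with $\Delta$ the discriminant of $V_l\perp\langle-1\rangle$.
\end{itemize}

For $j\geq\nu$ define compact open subsets of $X_v$ by
\begin{equation}
C_v:=\{x\mid Q(x)\in\alpha_v+\cO_v\},\qquad C'_{v,j}:=\{y\mid Q(y)\in\beta_v+\gp^{-j}\}.
\end{equation}
Let $G_v(t):=\int_{\cO_v^\times}\overline{\psi_v(u)}e_v(ut)\,du$ be the Gauss sum, where $\cO_v^\times$ has volume $1$. Set
\begin{gather}
I^\pm_{v,j}:=\frac14\int_{C_v}\int_{C'_{v,j}}\big|G_v(B(x,y))\pm G_v(B(\sigma x,y))\big|^2\,dy\,dx,\label{eqn:I}\\
d_v^\pm:=\begin{cases}I^\pm_{v,\nu}&\text{if }\nu\geq1,\\[2pt] \dfrac{q^2I^\pm_{v,0}-I^\pm_{v,1}}{q^2-1}&\text{if }\nu=0.\end{cases}\label{eqn:d}
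\end{gather}
Finally, let $S$ be the finite set of places $v$ such that $v\mid2\gn$, or $L_v\neq L_v^\sharp$, or $\chi$ is ramified at $v$ (see \S\ref{sec:weil}). The last condition adds nothing in the two standard cases.

\begin{thm}\label{thm:main}
For all $F$, $L$, $\gn$ and $\chi$ as above we have
\begin{equation}\label{eqn:main}
\dim J_{k,L}(\gn,\chi)=\frac12\sum_l\Big(\prod_{v\in S}(d_v^++d_v^-)+\prod_{v\in S}(d_v^+-d_v^-)\Big).
\end{equation}
The sum is over the finitely many totally positive classes in $F^\times/F^{\times2}$ that have even valuation outside $S$. The $d_v^\pm$ are non-negative integers. Thus the space is non-zero if and only if, for some $l$, there are signs $(\epsilon_v)_{v\in S}$ with product $+$ such that every $d_v^{\epsilon_v}$ is positive.
\end{thm}

The integrals \eqref{eqn:I} are finite sums. Indeed, take $M=L_v\oplus\gp^t$ with $t$ large. Then $C_v$ and $C'_{v,j}$ are preimages of subsets of $M^\sharp/M$, and the double integral is $|M^\sharp/M|^{-1}$ times the sum over those subsets. The weights are also elementary. If $\psi_v$ is trivial then $G_v(t)$ is $1$, $-\frac1{q-1}$ or $0$ according as $v(t)\geq0$, $v(t)=-1$ or $v(t)\leq-2$. If $\psi_v$ has conductor $\gp^f$ with $f\geq1$ then $G_v(t)$ vanishes unless $v(t)=-f$, and in that case $|G_v(t)|^2=q^{2-f}(q-1)^{-2}$. In all cases $G_v(ut)=\psi_v(u)G_v(t)$ for units $u$.

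When every place in $S$ divides the level, the criterion takes a simple global form. Set $G:=\prod_vG_v$. Let $C$ and $C'$ be the sets of vectors in $L^\sharp\oplus F$ that map into every $C_v$, and into every $C'_{v,\nu}$, respectively.

\begin{cor}\label{cor:span}
Suppose that every place in $S$ divides $\gn$. Then $J_{k,L}(\gn,\chi)$ is spanned by the series
\[
\sum_{x\in C}G(B(x,y))\,\bfe(Q(x)\tau+B(x,z)),
\]
with $l$ as in Theorem \ref{thm:main} and $y\in C'$. It vanishes if and only if $G(B(\sigma x,y))=-G(B(x,y))$ for all such $l$, all $x\in C$ and all $y\in C'$.
\end{cor}

We also obtain the following vanishing theorem in higher rank.

\begin{cor}\label{cor:rank}
Let $F=\QQ$ and $r\equiv1\bmod4$. Suppose that the $p$-part of $L^\sharp/L$ is cyclic for $p=2$ and for all primes $p\equiv3\bmod4$. If $N$ is divisible neither by $32$ nor by the square of a prime $p\equiv3\bmod4$, then $J_{k,L}(N)=\{0\}$.
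\end{cor}

\subsection{Weil Representations}\label{sec:weil}

Let $\Af$ be the ring of finite adeles of $F$, and write $\cS(\cdot)$ for the space of locally constant functions of compact support. We will use the following description of modular forms of weight $\frac12$.

\begin{thm}[\cite{SS,GPS}]\label{thm:SS}
Every holomorphic Hilbert modular form of parallel weight $\frac12$, with the multiplier of $\theta$ on some congruence subgroup, is a finite sum of series $\sum_{s\in F}\varphi_l(s)\bfe(ls^2\tau)$ with $l$ totally positive and $\varphi_l\in\cS(\Af)$.
\end{thm}

For $F=\QQ$ this is the theorem of Serre and Stark. The extension to number fields goes back to Gelbart and Piatetski-Shapiro. It can also be read off from Waldspurger's description \cite{Wal} of the discrete spectrum of the metaplectic group: the forms in question are square-integrable, their archimedean components are even Weil representations, and in the discrete spectrum such components occur only for unary theta series.

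We may take the $\varphi_l$ to be even and the $l$ to be distinct modulo squares. The $\varphi_l$ are then unique, because the coefficient at $ls^2$ is $2\varphi_l(s)$ for $s\neq0$, and $F^\times$ is dense in $\Af$.

Let $\Gamma_v$ be the closure of $\Gamma_0(\gn)$ in $\SL_2(F_v)$, and let $\widetilde\Gamma_v$ be its preimage in the metaplectic double cover. By strong approximation, $\chi$ is the restriction of a product of continuous characters $\chi_v$ of the $\widetilde\Gamma_v$. Each takes the value $(-1)^{2k}$ on the non-trivial element of the kernel of the cover. For odd $v$ the cover splits canonically over $\Gamma_v$, and we call $\chi$ \emph{unramified} at $v$ if $\chi_v$ is trivial on this copy of $\Gamma_v$. This holds for almost all $v$.

For $\varphi\in\cS(V_l\otimes\Af)$ set
\[
\theta_\varphi(\tau,z):=\sum_{x\in V_l}\varphi(x)\bfe(Q(x)\tau+B(x,z)),\qquad z\in L\otimes_\ZZ\CC .
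\]
The theta transformation law \cite{Weil} states that $\theta_\varphi|\gamma=\theta_{\omega(\gamma)^{-1}\varphi}$, where $\omega=\bigotimes_v\omega_v$ is the Weil representation for the standard additive character. When $k$ is not an integer, the lifts of $\gamma$ at the finite and infinite places are matched by the splitting over $\SL_2(F)$. The twist $\pi_v:=\omega_v\otimes\chi_v$ descends to a representation of $\Gamma_v$. It commutes with $\sigma$ and is unitary for the $L^2$ norm.

Choose a generator $\kappa$ of $\gd\cO_v$, and take $e_v(t)$ to be the value of the standard character at $t/\kappa$. A different choice of $e_v$ only multiplies $G_v$ by a constant of modulus one. Define the Fourier transform by $\varphi(x)=\int\hat\varphi(y)e_v(B(x,y))\,dy$. For $b\in\cO_v$, $c\in\gp^\nu$ and $u\in\cO_v^\times$, the usual formulas for $\omega_v$ give
\begin{equation}\label{eqn:weil}
\begin{split}
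\big(\pi_v\left(\begin{smallmatrix}1&b/\kappa\\0&1\end{smallmatrix}\right)\varphi\big)(x)&=e_v\big(b(Q(x)-\alpha_v)\big)\varphi(x),\\
\big(\pi_v\left(\begin{smallmatrix}1&0\\c\kappa&1\end{smallmatrix}\right)\varphi\big)^{\wedge}(y)&=e_v\big(-c(Q(y)-\beta_v)\big)\hat\varphi(y),\\
\big(\pi_v\left(\begin{smallmatrix}u&0\\0&1/u\end{smallmatrix}\right)\varphi\big)(x)&=\overline{\psi_v(u)}\varphi(ux),
\end{split}
\end{equation}
for unique $\alpha_v$, $\beta_v$ and $\psi_v$. This is the definition promised above.

We regard $\cS(X_v)$ as the space of those functions in $\cS(V_l\otimes F_v)$ that are $L_v$-periodic and supported on $L_v^\sharp\oplus F_v$. It is stable under the Fourier transform and under the operators \eqref{eqn:weil}. The matrices in \eqref{eqn:weil} generate $\Gamma_v$, so the space of $\pi_v$-invariants in $\cS(X_v)$ is
\begin{equation}\label{eqn:W}
W_v=\left\{\varphi\ \middle|\ \operatorname{supp}\varphi\subset C_v,\ \operatorname{supp}\hat\varphi\subset C'_{v,\nu},\ \varphi(ux)=\psi_v(u)\varphi(x)\text{ for }u\in\cO_v^\times\right\}.
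\end{equation}
Write $W_v^\pm$ for the eigenspaces of $\sigma$ on $W_v$. The next statement is an adelic form of Skoruppa's reduction \cite[Theorem 8]{Sko08}.

\begin{prop}\label{prop:red}
The map $\varphi\mapsto\theta_\varphi$ induces an isomorphism
\[
\bigoplus_l\Big(\bigotimes_vW_v\Big)^{\sigma}\longrightarrow J_{k,L}(\gn,\chi),
\]
where $l$ runs over the totally positive classes in $F^\times/F^{\times2}$. For $v\notin S$ we have $W_v=\{0\}$ if $v(l)$ is odd, and $W_v$ is spanned by the indicator function of $C_v$ if $v(l)$ is even.
\end{prop}

\begin{proof}
Let $\xi\in J_{k,L}(\gn,\chi)$. The $\theta_{L,\rho}$ are linearly independent as functions of $z$, and each has the multiplier of $\theta^r$ on a principal congruence subgroup. So Theorem \ref{thm:SS} applies to the $h_\rho$. Hence $\xi=\sum_l\theta_{\varphi_l}$ for unique $\sigma$-invariant functions $\varphi_l\in\cS((L^\sharp/L)\oplus\Af)$, almost all zero. Conversely, any such sum is holomorphic at the cusps. By uniqueness and the transformation law, it has multiplier $\chi$ exactly when each $\varphi_l$ is fixed by $\Gamma_0(\gn)$ under $\bigotimes\pi_v$. The first claim follows because $\Gamma_0(\gn)$ is dense in $\prod\Gamma_v$.

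Now let $v\notin S$, so that $X_v=F_v$ and $\alpha_v=\beta_v=0$. After rescaling the coordinate we may assume that $v(l)\in\{0,1\}$. Then $C_v=C'_{v,0}=\cO_v$, so an element of $W_v$ is supported on $\cO_v$ and periodic under $l^{-1}\cO_v$. It vanishes if $v(l)=1$. If $v(l)=0$ it is a multiple of the indicator function of $\cO_v$, which is the standard unramified vector.
\end{proof}

\subsection{Exponents}\label{sec:exp}

The two support conditions in \eqref{eqn:W} restrict the exponents of a Jacobi form at the cusps $\infty$ and $0$. The first was used on its own in \S3.2 of \cite{CDH} to prove vanishing in some cases. Our main observation is that, at a place dividing the level, the two conditions define commuting projections on the functions that transform by $\psi_v$. The dimension of $W_v^\pm$ is therefore the square of a Hilbert--Schmidt norm.

\begin{prop}\label{prop:local}
We have $\dim W_v^\pm=d_v^\pm$. If $\nu\geq1$ then $W_v$ is spanned by the functions $x\mapsto1_{C_v}(x)G_v(B(x,y))$ with $y\in C'_{v,\nu}$.
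\end{prop}

\begin{proof}
For $j\geq\nu$, let $U$, $U'_j$ and $T$ be the three groups of matrices in \eqref{eqn:weil}, with $c$ restricted to $\gp^j$ in the second. Let $P$, $P'_j$ and $E$ be the averages of $\pi_v$ over these groups, and put $E^\pm:=\frac12(1\pm\sigma)E$. All of these are orthogonal projections. By \eqref{eqn:weil}, $P$ multiplies $\varphi$ by the indicator function of $C_v$, and $P'_j$ multiplies $\hat\varphi$ by that of $C'_{v,j}$. Also, $E$ sends $x\mapsto e_v(B(x,y))$ to $x\mapsto G_v(B(x,y))$. So $A_j:=PE^\pm P'_j$ is given by
\begin{equation}\label{eqn:kernel}
(A_j\varphi)(x)=\frac12\,1_{C_v}(x)\int_{C'_{v,j}}\big(G_v(B(x,y))\pm G_v(B(\sigma x,y))\big)\hat\varphi(y)\,dy .
\end{equation}
The kernel is locally constant with compact support, so $A_j$ has finite rank. Since the Fourier transform is unitary, we have $\operatorname{tr}(A_jA_j^*)=I^\pm_{v,j}$.

Suppose that $j\geq1$, and let $\Gamma_{v,j}$ be the subgroup of $\Gamma_v$ where the lower left entry lies in $\kappa\gp^j$. The diagonal entries of its elements are units, so we have the Iwahori factorization $\Gamma_{v,j}=(UT)U'_j$. If a compact group is the product of two closed subgroups, then averaging over it is the composition of the two averages. Therefore $A_j$ is the orthogonal projection onto the $\Gamma_{v,j}$-invariants with $\sigma=\pm1$, and its rank is $I^\pm_{v,j}$. If $\nu\geq1$ we take $j=\nu$ to obtain the dimension. Adding the formulas \eqref{eqn:kernel} for the two signs gives the spanning set.

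Now let $\nu=0$, so that $\Gamma_v$ is conjugate to $\SL_2(\cO_v)$. Decompose the $\pm$ eigenspace of $\sigma$ on $\cS(X_v)$ into irreducible representations. By Frobenius reciprocity, those with a non-zero $\Gamma_{v,1}$-invariant vector occur in the permutation representation on $\mathbb P^1(\mathbb F_q)$. So they are the trivial representation and the Steinberg representation, and in each case the invariant vectors form a line. Let $a$ and $b$ be their multiplicities. Then $a=\dim W_v^\pm$ and $I^\pm_{v,1}=a+b$.

Since $P'_1P'_0=P'_0$, we have $A_0=A_1P'_0$, and so $I^\pm_{v,0}=\operatorname{tr}(A_1P'_0A_1)$. A constituent with invariant vector $w$ contributes $\|P'_0w\|^2/\|w\|^2$ to this trace. For the trivial representation this is $1$. The Steinberg representation consists of the functions on $\mathbb P^1(\mathbb F_q)$ with sum zero, and there we may take $w$ to be $q$ at $\infty$ and $-1$ elsewhere. The group $U'_0$ fixes $0$ and is transitive on the other $q$ points, so $P'_0w$ is $-1$ at $0$ and $1/q$ elsewhere. The contribution is $(1+q^{-1})/(q^2+q)=q^{-2}$. Hence $I^\pm_{v,0}=a+bq^{-2}$, and eliminating $b$ gives $a=d_v^\pm$.
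\end{proof}

\subsection{Prime Power Parts}\label{sec:ppp}

Here we describe $W_v$ for scalar index $m$ and trivial multiplier. We identify $V_l$ with the CM extension $K=F(\sqrt{-lm})$ in such a way that
\[
L=\cO,\qquad Q(x)=mx\bar x,\qquad B(x,y)=m(x\bar y+\bar xy),\qquad\sigma x=\bar x .
\]
The classes $l$ correspond bijectively to the CM extensions. We have $\alpha_v=\beta_v=0$, and $\psi_v$ is the restriction of the quadratic character of $K_v/F_v$. Its conductor $\gp^\delta$ is the discriminant of $K_v/F_v$. Put $\mu:=v(m)$. The next lemma is purely local.

\begin{lem}\label{lem:rank1}
\begin{enumerate}
\item[(i)] Let $K_v$ be a field, and define fractional ideals $\ga_j:=\{x\in K_v\mid Q(x)\in\gp^{-j}\}$. If $\ga_\nu^\sharp\not\subset\ga_0$ then $W_v=\{0\}$. Otherwise $W_v$ is the space of functions on $R_v:=\ga_0/(\ga_\nu^\sharp+\cO_v)$ that satisfy $\varphi(ux)=\psi_v(u)\varphi(x)$ for $u\in\cO_v^\times$.
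\item[(ii)] If $v$ is inert then $W_v\neq\{0\}$ if and only if $\nu\geq1$ or $\mu$ is even. If $\nu=0$ and $\mu$ is even then $W_v$ is spanned by the indicator function of $\ga_0$.
\item[(iii)] If $v$ is ramified then $W_v\neq\{0\}$ if and only if either $\nu\geq3\delta$, or $\nu=3\delta-1$ and $\mu\notin\{0,2,\dots,2\delta-2\}$.
\item[(iv)] If $K_v=F_v\times F_v$, set $\Lambda_j:=\gp^{-j}\times\gp^{j-\mu}$, so that $\sigma\Lambda_j=\Lambda_{\mu-j}$. The indicator functions of $\Lambda_0,\dots,\Lambda_\mu$ are linearly independent elements of $W_v$. They form a basis if $\nu=0$.
\end{enumerate}
\end{lem}

\begin{proof}
For (i), note that $\ga_0$ is an even lattice containing $1$, so it lies in $L_v^\sharp\oplus F_v$. Also, $\hat\varphi$ is supported on $\ga_\nu$ exactly when $\varphi$ is periodic under $\ga_\nu^\sharp$. Now apply \eqref{eqn:W}.

In case (ii) the character $\psi_v$ is trivial, and the ideals $\ga_0$ and $\ga_\nu^\sharp$ have valuations $-\lfloor\mu/2\rfloor$ and $\lfloor(\nu-\mu)/2\rfloor$. The claims follow from (i).

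In case (iii) let $\gP$ be the maximal ideal of $K_v$. Then $\ga_0=\gP^{-\mu}$ and $\ga_\nu^\sharp=\gP^{\nu-\mu-\delta}$. By (i), $W_v$ is non-zero exactly when $R_v$ has an element whose annihilator lies in $\gp^\delta$. This means that
\[
\gP^{2\delta-2-\mu}\not\subset\cO_v+\gP^{\nu-\mu-\delta}.
\]
This condition fails if $\nu\leq3\delta-2$. It holds if $\nu\geq3\delta$, because $\gP^{2\delta-2-\mu}/\gP^{2\delta-\mu}$ is not a cyclic $\cO_v$-module. For $\nu=3\delta-1$ we use the fact that $\gP^i\subset\cO_v+\gP^{i+1}$ if and only if $i$ is even and non-negative.

In case (iv) each $\Lambda_j$ is even and self-dual. It contains $(1,1)$ for $0\leq j\leq\mu$, so for these $j$ its indicator function lies in $W_v$. A vector $x_j$ with valuations $(-j,j-\mu)$ lies in $\Lambda_j$ and in no other $\Lambda_i$, which proves independence.

Finally let $\nu=0$. A partial Fourier transform identifies $\omega_v$ with the linear action of $\SL_2$ on $\cS(F_v^2)$. There the invariants of $\SL_2(\cO_v)$ are spanned by the indicator functions of the balls about $0$. These correspond to multiples of the indicator functions of the $\Lambda_j$ with $j\in\ZZ$. If $j<0$ or $j>\mu$ then $B(x_j,1)\notin\cO_v$, so $\Lambda_j$ cannot occur in an element of $W_v$.
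\end{proof}

\subsection{Proof of the Main Result}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:red}, only the classes $l$ with even valuation outside $S$ contribute. There are finitely many, because the class group is finite and the group of $S$-units is finitely generated. For such an $l$ and for $v\notin S$, the space $W_v$ is a line on which $\sigma$ acts trivially. So the contribution of $l$ is the direct sum of the spaces $\bigotimes_{v\in S}W_v^{\epsilon_v}$ with $\prod\epsilon_v=+$. Now apply Proposition \ref{prop:local}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:span}]
Each $W_v$ is spanned by the functions $1_{C_v}(x)G_v(B(x,y))$ with $y\in C'_{v,\nu}$. For $v\in S$ this is Proposition \ref{prop:local}. For $v\notin S$ it holds because $\psi_v$ is trivial and $B(C_v,C'_{v,0})\subset\cO_v$. The sets $C$ and $C'$ have dense image in $\prod C_v$ and $\prod C'_{v,\nu}$. So the given series span the image of $\bigotimes W_v$ under $\varphi\mapsto\theta_\varphi$. To finish, note that $\theta_\varphi=\frac12\theta_{\varphi+\varphi\circ\sigma}$ and apply Proposition \ref{prop:red}.
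\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:rank}]
For every $l$ the discriminant $\Delta$ of $V_l$ is negative. By the product formula there is a prime $p$ with $\psi_p(-1)=(\Delta,-1)_p=-1$. Necessarily $p=2$ or $p\equiv3\bmod4$. By hypothesis, $L_p$ is the orthogonal sum of a lattice of rank one and an even self-dual lattice of even rank. The second summand changes neither $X_p$ nor $\psi_p$. So $W_p$ is one of the spaces in Lemma \ref{lem:rank1}(iii), with $\delta\geq2$ if $p=2$. It vanishes because $\nu<3\delta-1$.
\end{proof}

\subsection{Proofs of the Applications}\label{sec:apps}

\begin{proof}[Proof of Theorem \ref{thm:wt1}]
We use Proposition \ref{prop:red} and Lemma \ref{lem:rank1}. At level $\cO$ only the extensions with $\gd_K=\cO$ contribute. For these, $\bigotimes W_v$ has as a basis the indicator functions of the completed inverses of the integral ideals of norm $m\cO$. Conjugation permutes this basis, which proves (i).

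If $K$ contributes to $J_{1,m}(\gn)$ then $\nu\geq3\delta-1$ at each ramified place. If also $m$ is prime to $\gn$ then $\mu=0$ at these places, so $\nu\geq3\delta$. This proves the vanishing in (ii) and (iii).

For the converses, choose a place $v_0\nmid\gn$ that splits in $K$, and take $m=a^2$ where $a\in\cO$ is non-zero and divisible by $v_0$. For (ii) choose $a$ divisible by $\gd_K$, and for (iii) choose it prime to $\gn$. Then every $W_v$ is non-zero, and $\sigma$ has both eigenvalues on $W_{v_0}$. So $\bigotimes W_v$ has a non-zero $\sigma$-invariant vector.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:umbral}]
No level $N_g$ is divisible by $64$, by $27$, or by the square of a prime greater than $3$. The factor $32$ occurs only for $m\in\{3,4,12\}$, and then $v_2(m)\in\{0,2\}$. By Lemma \ref{lem:rank1}(iii), only $K=\QQ(\sqrt{-3})$ can contribute, and only when $9\mid N_g$ and $3\mid m$. This leaves $m=3$ with $N_g\in\{9,36,144\}$, then $m\in\{6,9\}$ with $N_g\in\{9,36\}$, and $m=30$ with $N_g=9$.

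In these cases $\sigma$ acts trivially on $W_p$ for $p\neq3$. Indeed, if $p\nmid m$ then $2$ annihilates $L_p^\sharp/L_p$, so $\sigma=-1$ on $X_p$, and $\sigma$ acts on $W_p$ by $\psi_p(-1)=1$. If $p\mid m$ then $p\in\{2,5\}$ is inert, $\mu=1$ and $\nu\leq2$. So either $W_p$ or $R_p$ is zero.

At $p=3$ we have $R_3=\gP^{-\mu}/\gP^{1-\mu}\simeq\mathbb F_3$, and $\sigma$ acts on this by $(-1)^\mu$. So $W_3$ is the line spanned by the Legendre symbol, and $\sigma$ acts on $W_3$ by $(-1)^\mu$. This proves the vanishing for $m\in\{3,6,30\}$.

For $m=9$ we obtain $\dim J_{1,9}(N_g)=\dim W_2$. This is $1$ for $N_g=9$. It is $2$ for $N_g=36$, since then $R_2$ has order $2$. The forms $\xi^{(9)}_{3A}$ and $\xi^{(9)}_{6A}$ are linearly independent, so they give the stated bases.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:siegel}]
We first show that $\Theta_\Lambda$ has level $N_\Lambda$. Put $V:=\QQ\Lambda$. Then $\Theta_\Lambda$ is the degree two theta series of $\bigotimes\varphi_p$, where $\varphi_p$ is supported on $\Lambda_p^2$ and is given there by the $p$-part of the Dirichlet character $\left(\frac D\cdot\right)$, evaluated at $\det_\Lambda$.

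In the Weil representation, an element $u$ of the Levi subgroup $\GL_2(\ZZ_p)$ sends $\varphi(X)$ to $(D,\det u)_p\varphi(Xu)$. So it fixes $\varphi_p$. The integral upper unipotent matrices fix $\varphi_p$ because $\Lambda$ is even. Since $\varphi_p$ is periodic under $(D\Lambda_p)^2$, its Fourier transform is supported on $(D^{-1}\Lambda_p^\sharp)^2$. The level of $\Lambda$ is $gf^2|D|$, so $N_\Lambda Q$ is integral on $D^{-1}\Lambda^\sharp$. Thus the lower unipotent matrices congruent to $1$ modulo $N_\Lambda$ also fix $\varphi_p$. These three groups generate the $p$-adic closure of $\Gamma_0^{(2)}(N_\Lambda)$, and therefore $\Theta_\Lambda\in M_1(\Gamma_0^{(2)}(N_\Lambda))$.

Suppose that $p\equiv3\bmod4$ divides $D$ but not $f$. Then $\Lambda_p$ is a fractional ideal in a quadratic field over $\QQ_p$, so it is stable under $O(V_p)$. Hence $\varphi_p(hX)=\det(h)\varphi_p(X)$ for all $h\in O(V_p)$. Every translate of $\varphi_p$ under the symplectic group has the same property. A linearly dependent pair of vectors is fixed by a reflection, so all the translates vanish on such pairs. Thus $\Theta_\Lambda$ has no singular Fourier coefficients at any cusp, and is a cusp form.

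Now let $\Phi\in M_1(\Gamma_0^{(2)}(N))$ have Fourier coefficients $a(T)$. We have $a(u^tTu)=\det(u)a(T)$ for $u\in\GL_2(\ZZ)$, so $a(T)$ vanishes when $T$ is singular or ambiguous. If $\Lambda$ is not ambiguous then the coefficient of $\Theta_\Lambda$ at the class of $\Lambda$ is $\pm|O(\Lambda)|$, and every other class occurring in $\Theta_\Lambda$ has larger determinant. So the $\Theta_\Lambda$ are linearly independent, and we have a formal expansion $\Phi=\sum c_\Lambda\Theta_\Lambda$ over all non-ambiguous classes. Subtract the finitely many terms with $N_\Lambda\mid N$, and suppose that some $c_\Lambda$ is still non-zero. Choose such a $\Lambda$ with the least possible content $g$. We will reach a contradiction by showing that $N_\Lambda\mid N$.

A primitive positive definite binary form represents infinitely many primes. So we can choose $x_0\in\Lambda$ with $Q(x_0)=m=g\ell$, where $\ell$ is a prime not dividing $2NN_\Lambda$. Identify $V$ with $K=\QQ(\sqrt D)$ so that $x_0=1$ and $Q(x)=mx\bar x$. Let $\Lambda_1\subset K$ be the lattice that agrees with $\Lambda$ at $\ell$ and with the maximal order at all other primes. Put $s(x):=\det_{\Lambda_1}(x,1)$. For $n$ prime to $\ell$ let
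\[
\Lambda_{[n]}:=\{x\in\Lambda_1\mid s(x)\in n\ZZ\}.
\]
This lattice has content $g$, and $N_{\Lambda_{[n]}}=gn^2|D|^3$. A lattice of content $g$ that contains $1$ is an order at every prime $p\neq\ell$, because its elements have integral norms and traces there. If it also agrees with $\Lambda$ at $\ell$, it is one of the $\Lambda_{[n]}$. In particular $\Lambda=\Lambda_{[f]}$.

Let $\Omega$ be the set of $x\in K_\ell$ such that $x$ and $1$ form a basis of $\Lambda\otimes\ZZ_\ell$. For $x\in K\cap\Omega$ let $T_x$ be the Fourier index given by the pair $(x,1)$. An isometric embedding of $\ZZ x+\ZZ$ into a binary lattice identifies that lattice with an overlattice in $K$. Therefore
\[
a(T_x)=\sum_{\Lambda'\ni x,1}c(\Lambda')\left(\frac D{\det_{\Lambda'}(x,1)}\right),
\]
where $\Lambda'$ runs over even lattices in $K$, all oriented alike. Here $c(\Lambda')=\pm|O(\Lambda')|c_{\Lambda'}$, which is taken to be zero for ambiguous $\Lambda'$.

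Each $\Lambda'$ in this sum agrees with $\Lambda$ at $\ell$, since $\Lambda$ is self-dual there. So its content divides $g$. By minimality the content equals $g$ whenever $c(\Lambda')\neq0$. It follows that
\begin{equation}\label{eqn:H}
a(T_x)=1_{\Lambda_1}(x)H(s(x)),\qquad H(s):=\sum_{0<n\mid s}c(\Lambda_{[n]})\left(\frac D{s/n}\right).
\end{equation}

On the other hand, the $m$-th Fourier--Jacobi coefficient of $\Phi$ lies in $J_{1,m}(N)$. By Proposition \ref{prop:red} we have $a(T_x)=2\varphi(x)$ for some $\varphi\in\bigotimes W_p$, where the $W_p$ are those attached to $K$. Elements of $W_\ell$ are $\ZZ_\ell$-periodic and invariant under $\ZZ_\ell^\times$, so they are constant on $\Omega$. Hence \eqref{eqn:H} is the restriction of an element $\varphi'\in\bigotimes_{p\neq\ell}W_p$ to the dense set $K\cap\Omega$.

Consequently $H$ extends to a locally constant function on $\prod_{p\neq\ell}\ZZ_p$ that transforms by $\left(\frac D\cdot\right)$ under units. Let $M$ be its least period. The functions of period $M$ with this transformation law are spanned by the functions $s\mapsto1_{n\mid s}\left(\frac D{s/n}\right)$ with $nD\mid M$. To see this one works prime by prime: for $p\nmid D$ the invariant functions are spanned by the indicator functions of the $p^i\ZZ_p$, while for $p\mid D$ there is one equivariant function on each $p^i\ZZ_p^\times$, of period $p^{i+v_p(D)}$. The coefficients in \eqref{eqn:H} are determined recursively by $H$, and $c(\Lambda_{[f]})\neq0$. So $H\neq0$ and $fD\mid M$.

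Finally let $p\neq\ell$, and put $j:=v_p(M)$. In its $p$-adic variable, $H$ has a non-zero Fourier coefficient at some character of exact order $p^j$. Now $s(x)$ is a $p$-adic unit multiple of $(x-\bar x)/\sqrt D$. So this character pulls back to $x\mapsto e_p(B(x,y))$ for some
\[
y=\frac u{mp^j\sqrt D},\qquad u\in\ZZ_p^\times .
\]
Thus the Fourier transform of $\varphi'$ in its $p$-adic variable is non-zero at $y$. By \eqref{eqn:W} we have
\[
NQ(y)=\frac{Nu^2}{mp^{2j}|D|}\in\ZZ_p .
\]
This holds for all $p\neq\ell$, and $\ell\nmid gMD$, so $gM^2|D|$ divides $N$. Since $fD\mid M$, we conclude that $N_\Lambda=gf^2|D|^3$ divides $N$. This is the required contradiction.
\end{proof}

\end{document}
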